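\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\endproof{\hphantom{MM}\hfill\llap{$\square$}\goodbreak}
\def\R{\mathbb{R}}
\def\L{{\bf L}}
\def\C{{\mathcal C}}
\def\F{{\mathcal F}}
\def\U{{\mathcal U}}
\def\vp{\varphi}
\def\ve{\varepsilon}

\begin{document}
\title{\bf A Short Proof of Well Posedness\\ for a Day-to-Day Model of Traffic Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note is concerned with a nonlocal evolution equation describing commuters who, day after day, move their departures to cheaper times. Travel times are determined by a scalar conservation law. Bressan, Harmon and Marconi proved that every bounded departure rate with bounded support yields a unique global solution, whose support stays uniformly bounded.

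We give an elementary proof of this theorem, with an explicit bound on the support. The conservation law enters only through a formula for the delay, involving a concave function with square root growth. This formula shows in a few lines that arrival times are Lipschitz functions of the departure rate in the sup norm, and that a single inequality defines a convex set preserved by an Euler step.

In the last section, the same formula yields a direct proof of the Lipschitz estimate for arrival times in $\L^1$, and hence the continuous dependence of solutions on the initial data.
\end{abstract}

\section{Introduction}
\label{sec:1}

Consider a population of commuters sharing one highway, where the density of cars obeys the Lighthill-Whitham-Richards conservation law \cite{LW,R}. Each of them pays a cost $\vp$ for leaving early and a cost $\psi$ for arriving late. Bressan and Han \cite{BH} showed that the resulting game has a unique Nash equilibrium. To study its stability, Bressan, Liu, Shen and Yu \cite{BLSY} let drivers switch from one departure time to another, at a rate proportional to the amount they would save.

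The well posedness of this evolution was established by Bressan, Harmon and Marconi \cite[Theorem~9.1]{BHM}. Their proof, the only one we know of, has two substantial parts. The first is an $\L^1$ Lipschitz estimate for the arrival times \cite[Theorem~4.1]{BHM}, obtained by reduction to piecewise constant data and a separate analysis of three regions. The second is a bound on the support. This requires a comparison solution containing a shock, estimates along characteristics, and the study of five cases on the boundary of an invariant set.

The aim of the present note is a shorter proof of the same theorem. Section~\ref{sec:2} describes the model, and rewrites the Lax formula as an expression for the delay suffered by each driver. In Section~\ref{sec:3} we deduce a Lipschitz estimate in $\L^\infty$. This follows at once from concavity, and makes the $\L^1$ estimate unnecessary for existence and uniqueness.

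The main result, Theorem~\ref{t:main}, is proved in Section~\ref{sec:4}. Calling $\Phi^0(x)$ the cost of a trip starting at time $x$ on an empty road, we require that the departure rate satisfy
$$u(x)~\leq~\ve\,\bigl[K-\Phi^0(x)\bigr]_+$$
outside a fixed interval. The idea of a barrier that vanishes linearly at the ends of a sublevel set of $\Phi^0$, and on which the loss term dominates the gain term, is taken from \cite{BHM}. The simplification comes from building the barrier out of $\Phi^0$ itself. The delay and the gain term are then both controlled by the same function $[K-\Phi^0]_+$. No comparison solution is needed, and the two ends of the support are handled together.

Section~\ref{sec:5} is not used in the proof of the main result. It recovers the $\L^1$ estimate of \cite{BHM} without any approximation argument, and the continuous dependence on the data stated in the introduction of that paper. The results of \cite{BHM} on queues and shocks in the equilibrium are not discussed here.

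The switching rule goes back to Smith \cite{S}, in the setting of finitely many routes; see \cite{C} for games with a continuum of strategies. Our iteration on a convex set is the classical one of Brezis \cite{B}, whose theorem was applied to evolutionary games in \cite[Appendix~B]{AFMS}. Background on the Lax formula and on traffic models can be found in \cite{E,GP}.

\section{The basic model}
\label{sec:2}

As in \cite{BH,BHM}, the variable $x\in\R$ is the time of day, while $t\in[0,L]$ is the position along the road. Writing the density as a function $f(q)$ of the flux $q$, conservation of cars reads $q_t+f(q)_x=0$. The hypotheses are those of \cite{BHM}.
\begin{itemize}
\item[{\bf (A1)}] {\it The function $f$ is continuous on $[0,M]$ and of class $\C^3$ on $[0,M[\,$, with
$$f(0)=0,\qquad f'(0)>0,\qquad f'(M-)=+\infty,\qquad f''\geq\omega_0>0.$$}
\item[{\bf (A2)}] {\it There are constants $L_\vp,L_\psi$ such that
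$$-L_\vp\leq\vp'<0,\qquad \vp''\geq 0,\qquad \psi>0,\qquad 0<\psi'<L_\psi\,,\qquad \psi''>0.$$
Moreover, $\vp(x)+\psi(x)\to+\infty$ as $x\to+\infty$.}
\end{itemize}
Given a bound $\kappa>0$ on the number of drivers, the set of departure rates is
$$\U_\kappa~\doteq~\bigl\{u\in\L^1(\R)\,;~~u\geq 0,~~\|u\|_{\L^1}\leq\kappa\bigr\}.$$
Let $\ell_0\doteq Lf'(0)$ be the travel time on an empty road, and set
\begin{equation}\label{G}
G(s)~\doteq~\max_{0\leq q\leq M}\bigl\{q(\ell_0+s)-Lf(q)\bigr\},\qquad\qquad s\geq 0.
\end{equation}
For $u\in\U_\kappa$, the number of departures up to time $x$ is $U^d(x)\doteq\int_{-\infty}^x u$. The number of arrivals up to time $y$ is given by the Lax formula
\begin{equation}\label{Lax}
U^a(y)~\doteq~\inf_{z\leq y-\ell_0}\bigl\{U^d(z)+G(y-\ell_0-z)\bigr\}.
\end{equation}
This accounts for the queue which forms at the entrance when $u>M$. Indeed, $G$ has Lipschitz constant $M$, so (\ref{Lax}) does not change if $U^d(z)$ is replaced by the number $\inf_{z'\leq z}\{U^d(z')+M(z-z')\}$ of cars that have actually entered the road.

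A driver leaving at time $x$ has arrival time and total cost
\begin{equation}\label{ydef}
y^u(x)~\doteq~\inf\bigl\{y\geq x+\ell_0\,;~U^a(y)\geq U^d(x)\bigr\},\qquad
\Phi^u(x)~\doteq~\vp(x)+\psi\bigl(y^u(x)\bigr).
\end{equation}

\subsection{A formula for the delay.}

By {\bf (A1)} there is $C_0>0$ such that $0\leq Lf(q)-\ell_0q\leq C_0q^2$ on $[0,M]$. Hence $G(0)=0$, and the choice $q=s/(2C_0)$ in (\ref{G}) gives $G(s)\geq s^2/(4C_0)$ for small $s$. Being continuous and convex, $G$ is thus an increasing bijection of $[0,+\infty[\,$. Its inverse $H\doteq G^{-1}$ is continuous, increasing and concave, with $H(0)=0$ and $H(m)^2\leq 4C_0m$ for small $m$. We can therefore fix a constant $\gamma>0$, depending only on $f,L,\kappa$, such that
\begin{equation}\label{gamma}
H(m)^2~\leq~\gamma\,m\qquad\qquad\hbox{for all}~m\in[0,\kappa].
\end{equation}
The next identity is the Eulerian form of the sup-convolution formula in \cite[Section~2]{BHM}.

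\begin{lemma}\label{l:delay}
For $u\in\U_\kappa$, the delay $d^u(x)\doteq y^u(x)-x-\ell_0\geq 0$ is given by
\begin{equation}\label{delay}
d^u(x)~=~\max_{z\leq x}\left\{H\Big(\int_z^x u\Big)-(x-z)\right\}.
\end{equation}
If $z$ is a maximizer and $m=\int_z^xu$, then
\begin{equation}\label{opt}
x-z~\leq~(x-z)+d^u(x)~=~H(m)~\leq~\sqrt{\gamma m}\,.
\end{equation}
\end{lemma}

{\bf Proof.} Let $y\geq x+\ell_0$. In (\ref{Lax}), every point $z>x$ gives a value $\geq U^d(x)$. Hence $U^a(y)\geq U^d(x)$ if and only if $G(y-\ell_0-z)\geq\int_z^xu$ for all $z\leq x$. Equivalently,
$$y-x-\ell_0~\geq~H\Big(\int_z^xu\Big)-(x-z)\qquad\qquad\hbox{for all}~z\leq x.$$
The right hand side is continuous in $z$, vanishes at $z=x$, and is negative for $z<x-H(\kappa)$. It thus attains a nonnegative maximum. This proves (\ref{delay}), and (\ref{opt}) follows by (\ref{gamma}).
\endproof
\medskip

We now set
$$\Phi^0(x)~\doteq~\vp(x)+\psi(x+\ell_0),\qquad\quad \lambda~\doteq~\max\{L_\vp,L_\psi\},\qquad\quad D~\doteq~\lambda\sqrt{\gamma\kappa}\,.$$
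Since $\vp'<0<\psi'$, both $\psi$ and $\Phi^0$ have Lipschitz constant $\lambda$. By (\ref{opt}),
\begin{equation}\label{cost}
\Phi^0~\leq~\Phi^u~\leq~\Phi^0+\lambda\,d^u~\leq~\Phi^0+D\qquad\qquad\hbox{for all}~u\in\U_\kappa\,.
\end{equation}
The function $\Phi^0$ is convex. Moreover it tends to $+\infty$ as $x\to\pm\infty$, because $\Phi^0\geq\vp+\psi$ and $\Phi^0(x)\geq\vp(0)+\vp'(0)x$. Its sublevel sets are therefore compact intervals.

\section{Lipschitz dependence of the arrival time in the sup norm}
\label{sec:3}

\begin{lemma}\label{l:sup}
For all $u,v\in\U_\kappa$ and $x\in\R$ one has $~|y^u(x)-y^v(x)|\leq\gamma\,\|u-v\|_{\L^\infty}$.
\end{lemma}

{\bf Proof.} Since $H$ is increasing and concave with $H(0)=0$,
\begin{equation}\label{chord}
H(m)-H(n)~\leq~\frac{H(m)}{m}\,[m-n]_+\qquad\qquad\hbox{for all}~m>0,~n\geq 0.
\end{equation}
Let $z,m$ be as in (\ref{opt}). If $z=x$, then $d^u(x)=0\leq d^v(x)$. Otherwise $m>0$, and using the same point $z$ as a competitor for $d^v(x)$ we find
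\begin{equation}\label{point}
y^u(x)-y^v(x)~\leq~H(m)-H\Big(\int_z^xv\Big)~\leq~\frac{H(m)}{m}\int_z^x[u-v]_+\,d\xi\,.
\end{equation}
By (\ref{opt}) we have $(x-z)H(m)/m\leq H(m)^2/m\leq\gamma$, so the right hand side is at most $\gamma\|u-v\|_{\L^\infty}$. Exchanging $u$ and $v$ concludes the proof.
\endproof

\section{The evolution of the departure rate}
\label{sec:4}

Drivers move from the departure time $\xi$ to the departure time $x$ at the rate $k^u(\xi,x)$, producing the flow $J^u(\xi,x)$, where
$$k^u(\xi,x)~\doteq~\bigl[\Phi^u(\xi)-\Phi^u(x)\bigr]_+\,,\qquad\qquad J^u(\xi,x)~\doteq~u(\xi)\,k^u(\xi,x).$$
If $\theta\geq 0$ counts the days, the Cauchy problem considered in \cite{BLSY,BHM} is
\begin{equation}\label{CP}
\frac{d}{d\theta}u\,=\,\Lambda(u),\qquad u(0)\,=\,\bar u,\qquad\quad
\Lambda(u)(x)\,\doteq\int\bigl(J^u(\xi,x)-J^u(x,\xi)\bigr)\,d\xi\,.
\end{equation}
As in \cite{BHM}, we regard it as an ODE in $\L^1(\R)$ for departure rates with bounded support. A {\bf solution} is thus a $\C^1$ map $\theta\mapsto u(\theta)\in\L^1(\R)$ satisfying (\ref{CP}), such that $u(\theta)\geq 0$ and the supports lie in a bounded set while $\theta$ ranges over a compact interval. Uniqueness in a larger class, allowing unbounded supports, is part of Theorem~\ref{t:stab}.

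\begin{theorem}\label{t:main}
Assume {\bf (A1)--(A2)}, and let $\bar u\in\U_\kappa\cap\L^\infty(\R)$ have bounded support. Then (\ref{CP}) has exactly one solution on $[0,+\infty[\,$, and its support is bounded uniformly in $\theta$. More precisely, if $c_0\geq\min\Phi^0$ is such that $\Phi^0\leq c_0$ on the support of $\bar u$, then
\begin{equation}\label{supp}
\mathrm{Supp}\;u(\theta)~\subseteq~\bigl\{x\,;~\Phi^0(x)\leq c_0+3D\bigr\}\qquad\qquad\hbox{for all}~\theta\geq 0.
\end{equation}
In addition, $\|u(\theta)\|_{\L^\infty}\leq\|\bar u\|_{\L^\infty}+C\theta$ for some constant $C$.
\end{theorem}

The proof relies on two lemmas. The first one collects the basic bounds on $\Lambda$.

\begin{lemma}\label{l:Lam}
For every bounded set $E\subset\R$ there is a constant $C$ with the following property. If $u,v\in\U_\kappa$ vanish outside $E$, then
\begin{equation}\label{Lam1}
\int\Lambda(u)\,dx~=~0,\qquad\qquad\Lambda(u)~\leq~C.
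\end{equation}
If $u,v$ are also bounded, then
\begin{equation}\label{Lam2}
\|\Lambda(u)-\Lambda(v)\|_{\L^\infty}~\leq~C\bigl(1+\|u\|_{\L^\infty}\bigr)\,\|u-v\|_{\L^\infty}\,.
\end{equation}
\end{lemma}

{\bf Proof.} Consider the compact interval $S\doteq\{\Phi^0\leq\sup_E\Phi^0+D\}\supseteq E$. By (\ref{cost}), the kernels $k^v$, $v\in\U_\kappa$, are uniformly bounded on $S\times S$ and vanish on $E\times(\R\setminus S)$. Hence $J^u$ vanishes outside $S\times S$ and is at most a constant times $u(\xi)$. This gives the inequality in (\ref{Lam1}), while the identity follows by Fubini's theorem. Next, we have
\begin{equation}\label{split}
(J^u-J^v)(\xi,x)~=~(u-v)(\xi)\,k^v(\xi,x)+u(\xi)\,(k^u-k^v)(\xi,x),
\end{equation}
\begin{equation}\label{dk}
|k^u-k^v|(\xi,x)~\leq~\lambda\,|y^u-y^v|(\xi)+\lambda\,|y^u-y^v|(x).
\end{equation}
Applying Lemma~\ref{l:sup} and integrating over $S$ in either variable, we obtain (\ref{Lam2}).
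\endproof
\medskip

To construct an invariant set, define
$$c\,\doteq\,c_0+2D,\qquad K\,\doteq\,c+D,\qquad w\,\doteq\,[K-\Phi^0]_+\,,\qquad
\ve\,\doteq\,\frac{1}{\lambda\gamma}\,,\qquad N\,\doteq\int w\,dx,$$
\begin{equation}\label{F}
\F~\doteq~\Big\{u\in\U_\kappa\cap\L^\infty(\R)\,;~~u\leq\ve w~~\hbox{a.e.~on}~\{\Phi^0>c\}\Big\}.
\end{equation}
All functions in $\F$ vanish outside the compact interval $I\doteq\{\Phi^0\leq K\}$, which is the set in (\ref{supp}). Moreover, $\F$ is a closed convex subset of $\L^\infty(\R)$. It contains $\bar u$, because $\bar u=0$ where $\Phi^0>c$.

\begin{lemma}\label{l:inv}
The map $\Gamma(u)\doteq u+N^{-1}\Lambda(u)$ sends $\F$ into itself.
\end{lemma}

{\bf Proof.} {\bf 1.} Given $u\in\F$, we first show that
\begin{equation}\label{leK}
\Phi^u(x)~\leq~K\qquad\qquad\hbox{for all}~x\in I.
\end{equation}
Fix $x\in I$, take $z,m$ as in (\ref{opt}), and call $r=x-z$. If $\Phi^0\leq c$ at some point of $[z,x]$, then (\ref{cost}) and (\ref{opt}) give
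$$\Phi^u(x)~\leq~c+\lambda r+\lambda\,d^u(x)~\leq~c+D~=~K.$$
In the opposite case $u\leq\ve w\leq\ve\bigl(w(x)+\lambda r\bigr)$ a.e.~on $[z,x]$, and therefore
$$\bigl(r+d^u(x)\bigr)^2~\leq~\gamma m~\leq~r\Big(r+\frac{w(x)}{\lambda}\Big)~\leq~\Big(r+\frac{w(x)}{\lambda}\Big)^2.$$
Hence $\lambda\,d^u(x)\leq w(x)$, and $\Phi^u(x)\leq\Phi^0(x)+w(x)=K$.
\medskip

{\bf 2.} Write $\Lambda(u)=A-Bu$, where
$$A(x)~\doteq~\int u(\xi)\,k^u(\xi,x)\,d\xi,\qquad\qquad B(x)~\doteq~\int k^u(x,\xi)\,d\xi.$$
By (\ref{leK}) and (\ref{cost}), one has $k^u(\xi,x)\leq w(x)$ for all $\xi\in I$, $x\in\R$. Consequently
\begin{equation}\label{AB}
0\,\leq\,A\,\leq\,\kappa w\quad\hbox{on}~\R,\qquad\qquad B\,\leq\,N\quad\hbox{on}~I.
\end{equation}
If $x_0$ is a minimum point of $\Phi^0$, then $\Phi^u(\xi)\leq c_0+\lambda|\xi-x_0|+D$ for all $\xi$. At every point where $\Phi^0(x)>c=c_0+2D$, this yields
\begin{equation}\label{Blow}
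B(x)~\geq~\int\bigl[D-\lambda|\xi-x_0|\bigr]_+\,d\xi~=~\frac{D^2}{\lambda}~=~\frac{\kappa}{\ve}\,.
\end{equation}

{\bf 3.} By (\ref{AB}), the function $\Gamma(u)=(1-B/N)\,u+A/N$ is nonnegative and bounded, and vanishes outside $I$. By (\ref{Lam1}) it has the same integral as $u$. Finally, at a.e.~point of $I$ where $\Phi^0>c$, from (\ref{AB})-(\ref{Blow}) we get
$$\Gamma(u)~\leq~\Big(1-\frac BN\Big)\,\ve w+\frac{\kappa w}{N}~\leq~\ve w.$$
Thus $\Gamma(u)\in\F$.
\endproof
\medskip

{\bf Proof of Theorem~\ref{t:main}.} {\bf 1.} Since the equation can be written as $\frac{d}{d\theta}u=N\bigl(\Gamma(u)-u\bigr)$, we consider the Picard iterates
\begin{equation}\label{Pic}
u_0(\theta)\,\doteq\,\bar u,\qquad\quad u_{n+1}(\theta)~\doteq~e^{-N\theta}\,\bar u+\int_0^\theta Ne^{-N(\theta-s)}\,\Gamma\bigl(u_n(s)\bigr)\,ds.
\end{equation}
Let $R\doteq\|\bar u\|_{\L^\infty}$, and let $C$ be the constant of Lemma~\ref{l:Lam} for $E=I$. We claim that each $u_n$ is a continuous map into $\L^\infty$, with
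\begin{equation}\label{ind}
u_n(\theta)\in\F,\qquad\qquad u_n(\theta)\,\leq\,R+C\theta.
\end{equation}
Assume that this holds for some $n$. The integrand in (\ref{Pic}) is continuous by (\ref{Lam2}). The weights are positive and add up to one, hence $u_{n+1}(\theta)$ lies in the closed convex set $\F$, by Lemma~\ref{l:inv}. Moreover, by (\ref{Lam1}),
$$u_{n+1}(\theta)~\leq~e^{-N\theta}R+\int_0^\theta e^{-N(\theta-s)}\bigl(N(R+Cs)+C\bigr)\,ds~=~R+C\theta.$$
The claim follows by induction.
\medskip

{\bf 2.} For any $T>0$, by (\ref{ind}) and (\ref{Lam2}) there is a constant $C_T$ such that
$$\|u_{n+1}(\theta)-u_n(\theta)\|_{\L^\infty}~\leq~C_T\int_0^\theta\|u_n(s)-u_{n-1}(s)\|_{\L^\infty}\,ds\qquad\quad\hbox{for}~\theta\in[0,T],~n\geq 1.$$
These differences are thus bounded by a constant times $(C_TT)^n/n!$. The sequence $u_n$ converges, uniformly on bounded intervals, to a fixed point $u$ of (\ref{Pic}) which still satisfies (\ref{ind}). This map is $\C^1$ with values in $\L^\infty(I)\subset\L^1(\R)$, and a differentiation shows that it solves (\ref{CP}). Since $u(\theta)\in\F$ for all $\theta\geq 0$, the inclusion (\ref{supp}) holds.
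\medskip

{\bf 3.} Let $v$ be another solution on $[0,T]$, and choose a bounded set $E$ containing the supports of $u(\theta),v(\theta)$ for $\theta\leq T$. The identity in (\ref{Lam1}), which holds whatever the value of $\kappa$, shows that $v$ has constant mass. Hence $v(\theta)\in\U_\kappa$, and the inequality in (\ref{Lam1}) shows that $v$ is bounded on $[0,T]\times\R$. Suppose that $u(\theta_0)=v(\theta_0)$, and call $\eta<\infty$ the supremum of $\|u(\theta)-v(\theta)\|_{\L^\infty}$ over $[\theta_0,\theta_0+\tau]\cap[0,T]$. Integrating (\ref{CP}) and using (\ref{Lam2}) we obtain $\eta\leq C'\tau\eta$, with $C'$ independent of $\theta_0$ and $\tau$. The choice $\tau=1/(2C')$ gives $\eta=0$. After finitely many steps we conclude that $u=v$ on $[0,T]$.
\endproof

\section{Continuous dependence in the $\L^1$ distance}
\label{sec:5}

The pointwise bound (\ref{point}) also leads to \cite[Theorem~4.1]{BHM}, with an explicit constant. For piecewise constant data, a related pointwise bound and the inverse square root appearing below are already present in steps 4 and 5 of the original proof.

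\begin{theorem}\label{t:L1}
Under the assumption {\bf (A1)}, for all $u,v\in\U_\kappa$ one has
\begin{equation}\label{L1}
\|y^u-y^v\|_{\L^1(\R)}~\leq~2\gamma\,\|u-v\|_{\L^1(\R)}\,.
\end{equation}
\end{theorem}

{\bf Proof.} {\bf 1.} Let $z(x)$ be the smallest maximizer in (\ref{delay}), and set $m(x)\doteq\int_{z(x)}^xu$. The map $z(\cdot)$ is nondecreasing, hence measurable. Indeed, suppose that $x<x'$ but $z'\doteq z(x')<z\doteq z(x)$. The optimality of $z'$ and the concavity of $H$ imply
$$z-z'~\leq~H\Big(\int_{z'}^{x'}u\Big)-H\Big(\int_z^{x'}u\Big)~\leq~H\Big(\int_{z'}^xu\Big)-H\Big(\int_z^xu\Big).$$
Then $z'$ is a maximizer for $d^u(x)$ as well, against the minimality of $z$.
\medskip

{\bf 2.} Fix $\xi\in\R$ and let $E_\xi\doteq\{x\,;~z(x)<\xi<x\}$. On this set $m(x)>0$. We claim that
\begin{equation}\label{ker}
\int_{E_\xi}\frac{H(m(x))}{m(x)}\,dx~\leq~2\gamma.
\end{equation}
Take $x<x'$ in $E_\xi$, and write $z'=z(x')$, $m'=m(x')$. Using $x$ as a competitor for $d^u(x')$, and then (\ref{chord}), we get
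$$x-\xi~\leq~x-z'~\leq~H(m')-H\Big(\int_x^{x'}u\Big)~\leq~\frac{H(m')}{m'}\int_{z'}^xu~\leq~\frac{\gamma}{x'-\xi}\,m(x).$$
The last inequality holds because $z(x)\leq z'$, while $(x'-z')H(m')/m'\leq\gamma$ by (\ref{opt}). Therefore
$$\frac{H(m(x))}{m(x)}~\leq~\sqrt{\frac{\gamma}{m(x)}}~\leq~\frac{\gamma}{\sqrt{(x-\xi)(x'-\xi)}}\,.$$
The integral of the right hand side over $x\in\,]\xi,x'[\,$ equals $2\gamma$. Since $x'\in E_\xi$ is arbitrary, this proves (\ref{ker}).
\medskip

{\bf 3.} Recall that $y^u(x)\leq y^v(x)$ whenever $z(x)=x$. By (\ref{point}), Tonelli's theorem and (\ref{ker}),
$$\int[y^u-y^v]_+\,dx~\leq~\int[u-v]_+(\xi)\int_{E_\xi}\frac{H(m(x))}{m(x)}\,dx\,d\xi~\leq~2\gamma\int[u-v]_+\,d\xi.$$
Adding the same inequality with $u,v$ exchanged, we obtain (\ref{L1}).
\endproof
\medskip

In the last result, the second solution is only required to produce a finite total number of switches. It may be unbounded, and so may its support.

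\begin{theorem}\label{t:stab}
Let $u$ be the solution in Theorem~\ref{t:main}, and let $T>0$, $\bar v\in\U_\kappa$. Let $v:[0,T]\mapsto\L^1(\R)$ be continuous and nonnegative, with
$$\int_0^T\!\!\iint J^{v(\theta)}\,d\xi\,dx\,d\theta~<~\infty,\qquad\qquad v(\theta)~=~\bar v+\int_0^\theta\Lambda\bigl(v(s)\bigr)\,ds.$$
Then, for a constant $C^*$ independent of $\bar v$ and $v$,
\begin{equation}\label{stab}
\|u(\theta)-v(\theta)\|_{\L^1}~\leq~e^{C^*\theta}\,\|\bar u-\bar v\|_{\L^1}\qquad\qquad\hbox{for all}~\theta\in[0,T].
\end{equation}
In particular, $\bar v=\bar u$ implies $v=u$.
\end{theorem}

{\bf Proof.} We follow the usual $\L^1$ contraction argument for jump processes. By Fubini's theorem $v$ has constant mass, so that $v(\theta)\in\U_\kappa$. For a.e.~$x$ the function $h\doteq u-v$ is absolutely continuous in $\theta$. Calling $\sigma\doteq\mathrm{sign}\,h$, for a.e.~$\theta$ we thus have
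$$\frac{d}{d\theta}\|h\|_{\L^1}~=~\int\sigma\,\bigl(\Lambda(u)-\Lambda(v)\bigr)\,dx~=~\iint\bigl(\sigma(x)-\sigma(\xi)\bigr)\,(J^u-J^v)(\xi,x)\,d\xi\,dx.$$
Insert the decomposition (\ref{split}). Its first term gives a nonpositive contribution, because $\bigl(\sigma(x)-\sigma(\xi)\bigr)h(\xi)\leq 0$. Its second term vanishes outside $S\times S$, where $S$ is the interval in the proof of Lemma~\ref{l:Lam} for $E=I$. By (\ref{dk}) and (\ref{L1}),
$$\frac{d}{d\theta}\|h\|_{\L^1}~\leq~4\lambda\,|S|\,\|u\|_{\L^\infty}\,\|y^u-y^v\|_{\L^1}~\leq~8\lambda\gamma\,|S|\,\bigl(\|\bar u\|_{\L^\infty}+CT\bigr)\,\|h\|_{\L^1}\,.$$
Gronwall's lemma now yields (\ref{stab}).
\endproof

\end{document}
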